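\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[Alfv\'enic stability of MHD shock layers]{Alfv\'enic stability of magnetohydrodynamic shock layers for all field strengths and resistivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study shock layers of the one-dimensional magnetohydrodynamic equations for a viscous, resistive and heat-conducting ideal gas. For a monatomic gas we prove that every parallel layer, whether fast, slow or intermediate, is linearly stable against perturbations of the transverse velocity and magnetic field. The Mach number, field strength, resistivity and heat conductivity are arbitrary. The same holds for any adiabatic exponent if the compression ratio is at most four. Such a layer is therefore spectrally stable exactly when the underlying gas layer is, and nonlinear stability under coplanar perturbations follows from the gas-dynamical Evans condition, apart from five values of the field. We also prove that fast oblique layers of any amplitude are linearly stable against out-of-plane perturbations. The proof uses anti-derivatives and an explicit Lyapunov functional.
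\end{abstract}
\maketitle

\section{Introduction}

A shock wave in a conducting gas interacts with Alfv\'en waves as well as with sound waves. Depending on the magnetic field, Alfv\'en waves are swept through the shock, escape upstream, or run into it from both sides. Shocks of the last kind are called intermediate. They are inadmissible in the ideal theory but were observed in computations with dissipation \cite{Wu}, so their stability has to be decided at the level of the shock layer. Plane waves of magnetohydrodynamics (MHD) are governed by
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|B|^2\big)_x=\nu u_{xx},\\
&(\rho w)_t+(\rho uw-aB)_x=\mu w_{xx},\\
&B_t+(uB-aw)_x=\eta B_{xx},\\
&e_t+\big((e+p+\tfrac12|B|^2)u-a\,w\cdot B\big)_x
=\big(\nu uu_x+\mu w\cdot w_x+\eta B\cdot B_x+\kappa T_x\big)_x .
\end{aligned}\right.
\end{equation}
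Here $\rho$, $u$, $T$ are the density, normal velocity and temperature. The vectors $w,B\in\R^d$, $d=1$ or $2$, are the transverse velocity and field, and the constant $a$ is the normal field. The gas is ideal:
\[
p=\rho T,\qquad e=\rho\big(c_vT+\tfrac12u^2+\tfrac12|w|^2\big)+\tfrac12|B|^2,\qquad c_v=\frac1{\gamma-1},\quad\gamma>1 .
\]
The viscosities $\nu,\mu$, the resistivity $\eta$ and the heat conductivity $\kappa$ are positive constants. We assume throughout that the bulk viscosity is nonnegative, that is,
\begin{equation}\label{bulk}
\nu\ge\tfrac43\mu .
\end{equation}
Every shock layer of gas dynamics solves \eqref{mhd} with $w=B=0$, for any $a$. It is then called a parallel layer. As $|a|$ grows it changes from a fast Lax shock into an overcompressive intermediate shock and then into a slow Lax shock, while its profile stays the same. The question is whether the field can destabilize it.

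In gas dynamics, weak layers were treated by energy methods in \cite{MN,Go,HZ}, and barotropic layers of any amplitude in \cite{VY}. For the heat-conducting gas, stability was found numerically in \cite{HLZ}, and was recently proved for strong shocks by Humpherys \cite{Hu}. The general theory of \cite{MZ,HRZ,RZ} reduces the nonlinear stability of a layer of any amplitude and type to a spectral condition.

For MHD this condition has been verified in few cases. Freist\"uhler and Liu \cite{FL} proved the stability of certain overcompressive waves in a $2\times2$ model. Freist\"uhler and Trakhinin \cite{FT} exhibited MHD layers that are stable in one dimension although the ideal shock is unstable in several dimensions. The work closest to ours is that of Barker, Humpherys and Zumbrun \cite{BHZ} on parallel layers of isentropic MHD. They found stability over the whole physical range of parameters, by proofs in limiting regimes and by Evans function computations elsewhere. Oblique layers of a related model were studied numerically in \cite{BLZ}. The large-amplitude theorem of \cite{SR} concerns a $2\times2$ reduction for the specific volume and velocity, which carries no Alfv\'en waves. We know of no earlier proof, for the isentropic or the full system, that covers all field strengths and resistivities at large amplitude.

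In this paper we answer the question for the full system \eqref{mhd} when $\gamma\ge5/3$, which includes the monatomic gas: the field never produces a one-dimensional spectral instability of a parallel layer. For $\gamma<5/3$ our proof applies up to compression ratio four.

The difficulty is that compression amplifies the transverse field, so the physical energy of a perturbation can grow. As in \cite{MN,Go} we pass to anti-derivatives $W,A$ of $\rho w$ and $B$. The energy for $(W,A)$ that is compatible with the resistive term then produces a quadratic form which is indefinite for strong fields. We correct this energy by a term $q(u)WA$ of cross-helicity type, where $q$ solves
\[
q_u\,(uq)_u=1 .
\]
This equation turns the entire field-dependent part of the form into a perfect square. The correction leaves an error that is large when the layer is thin compared with the resistive length. We divide that error between the two unknowns, and absorb it by first-order estimates and a compensating term of Kawashima's type \cite{Ka}. Only the compression ratio and a bound on the slope of the profile enter the argument.

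Section \ref{sec:results} states the results. Section \ref{sec:profile} proves the slope bounds, and Section \ref{sec:stab} contains the energy estimates and the proofs of stability.

\section{Statement of main results}\label{sec:results}

We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\R)$ and $H^k(\R)$. Integrals without limits are over $x\in\R$. The positive constants $c,C$ may depend on the layer and the parameters, but not on time or on the perturbation.

A \emph{layer} is a nonconstant stationary solution $(\bar\rho,\bar u,\bar w,\bar B,\bar T)$ of \eqref{mhd} that has limits at $\pm\infty$, with $\bar\rho,\bar u,\bar T$ and their limits positive. By a choice of units and of the sign of $B$ we arrange that
\begin{equation}\label{units}
\rho_+=u_+=\eta=1,\qquad a\ge0 .
\end{equation}
This preserves \eqref{bulk}. Then $\bar\rho=1/\bar u$, the compression ratio is $u_-$, and the flow is faster than the Alfv\'en speed $a\sqrt{\bar u}$ exactly where $\bar u>a^2$.

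A layer is \emph{parallel} if $\bar w=\bar B=0$. By Gilbarg's theorem \cite{Gi}, each compressive gas shock has exactly one such layer up to translation. Every parallel layer arises in this way and satisfies $\bar u'<0<\bar T'$. It is fast if $a^2<1$, intermediate if $1<a^2<u_-$, and slow if $a^2>u_-$.

A layer is \emph{fast oblique} if $d=2$, the second components of $\bar w,\bar B$ vanish, and
\begin{equation}\label{fast}
B_+\ne0,\qquad 0<a^2<1<u_-,\qquad \gamma T_++\frac{|B_+|^2}{1-a^2}>1 .
\end{equation}
The last inequality says that the outflow is slower than the fast magnetosonic speed.

\begin{theorem}\label{thm:profile}
\textup{(i)} Every parallel layer has $u_-<\frac{\gamma+1}{\gamma-1}$. If $u_-\le4$, and in particular if $\gamma\ge5/3$, then
\begin{equation}\label{slope1}
0<-\mu\bar u'\le(4-\bar u)(1-\bar\rho).
\end{equation}
\textup{(ii)} If $\gamma\ge11/8$, every fast oblique layer satisfies $0<-\mu\bar u'\le2\bar u$.
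\end{theorem}

When \eqref{mhd} is linearized about a parallel layer, it splits into the linearized equations of gas dynamics and $d$ copies of the \emph{Alfv\'en system} (cf.\ \cite{FT,BHZ})
\begin{equation}\label{alfven}
\bar\rho w_t+w_x-aB_x=\mu w_{xx},\qquad B_t+(\bar uB)_x-aw_x=B_{xx},
\end{equation}
with scalar $w,B$. About a fast oblique layer, the second components of $w$ and $B$ decouple and obey the same system. We write \eqref{alfven} as $(w,B)_t=L(w,B)$, where $L$ acts in $L^2$ with domain $H^2$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ and let \eqref{bulk}, \eqref{units} hold. Consider either
\begin{itemize}
\item[(i)] a parallel layer with $u_-\le4$ and any $a\ge0$, or
\item[(ii)] a fast oblique layer with $\gamma\ge11/8$.
\end{itemize}
Then $L$ has no spectrum in $\{\re\lambda\ge0\}\setminus\{0\}$. Moreover, if $(\bar\rho w,B)|_{t=0}=(W_0',A_0')$ with $W_0,A_0\in H^1$, then the solution of \eqref{alfven} satisfies
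\begin{equation}\label{linear}
\sup_{t\ge0}\|(w,B)\|^2+\int_0^\infty\|(w,B)\|_1^2\,\mathrm{d}t\le C\|(W_0,A_0)\|_1^2,
\qquad\lim_{t\to\infty}\|(w,B)\|_1=0 .
\end{equation}
\end{theorem}

\begin{remark}
For $\gamma\ge5/3$, case \textup{(i)} contains every parallel layer, including the characteristic values $a^2=1$ and $a^2=u_-$. In the units \eqref{units}, $\mu$ is the downstream magnetic Prandtl number, and it is arbitrary.
\end{remark}

For the nonlinear result, let $U$ denote the conserved variables and $\bar U$ a Lax or overcompressive layer. Its Evans condition is equivalent to the following three properties \cite{HRZ}.
\begin{itemize}
\item[(D1)] The linearized operator has no spectrum in $\{\re\lambda\ge0\}\setminus\{0\}$.
\item[(D2)] $\bar U$ is a transversal connection of the profile equation. Nearby layers with the same end states then form a smooth family $\bar U^\alpha$, $\alpha\in\R^\ell$, with $\bar U^0=\bar U$.
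\item[(D3)] The vectors $\int\partial_{\alpha_j}\bar U^\alpha|_{\alpha=0}$, together with the outgoing eigenvectors of the flux Jacobians at $U_\pm$, form a basis of the state space.
\end{itemize}

\begin{theorem}\label{thm:nonlinear}
Let $d=1$, let $\bar U$ be a parallel layer with $u_-\le4$, and let $a^2\notin\{0,1,u_-,\gamma p_-,\gamma p_+\}$. Then $\bar U$ satisfies \textup{(D1)--(D3)} for \eqref{mhd} if and only if it does so for the equations of gas dynamics.

In that case $\ell=2$ if the layer is intermediate, and $\ell=1$ otherwise. If $\varepsilon=\|(1+x^2)^{3/4}(U_0-\bar U)\|_5$ is small enough, the solution of \eqref{mhd} with data $U_0$ is global, and there are $\alpha(t),\alpha_\infty\in\R^\ell$ such that
\begin{equation}\label{rates}
\|U(t)-\bar U^{\alpha(t)}\|_{L^s}\le C\varepsilon(1+t)^{-\frac12(1-\frac1s)},\qquad
|\alpha(t)-\alpha_\infty|\le C\varepsilon(1+t)^{-\frac12}
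\end{equation}
for $2\le s\le\infty$.
\end{theorem}

\begin{remark}
The gas-dynamical condition holds for weak shocks \cite{HZ}. By \cite{Hu} it also holds for all sufficiently strong shocks in an explicit parameter region, which contains $1<\gamma<3$, $\frac23<\frac{\kappa}{c_v\nu}\le\frac95$, and the monatomic gas with Prandtl number $2/3$. (That paper uses Lagrangian coordinates; see \cite{BHLZ} for the equivalence.) For these shocks, with $\gamma\ge5/3$, Theorem \ref{thm:nonlinear} is unconditional, and the threshold on the amplitude is independent of the field and the resistivity. In particular it gives nonlinearly stable intermediate shocks at arbitrarily high Mach number.
\end{remark}

\begin{remark}
We do not prove the gas-dynamical condition at the remaining amplitudes. Nor do we treat parallel layers with $u_->4$, or in-plane perturbations of oblique layers. The restrictions on $d$ and $a$ in Theorem \ref{thm:nonlinear} come from the theorem of \cite{RZ}, which assumes simple nonzero characteristic speeds.
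\end{remark}

\section{Shock layers (Proof of Theorem \ref{thm:profile})}\label{sec:profile}

In this section we omit the bars, and $w,B$ denote the first components of the transverse vectors.

\subsection{The profile equation}
We integrate \eqref{mhd} once and remove one constant by a Galilean shift of $w$. This gives
\begin{equation}\label{ode}
\begin{gathered}
\nu u'=u+\frac Tu+\frac{B^2}2-P,\qquad \kappa T'=c_vT-G,\\
B'=uB-aw-E,\qquad \mu w'=w-aB,
\end{gathered}
\end{equation}
where $P,E,H$ are constants and
\[
G=g(u)+\tfrac12(w-aB)^2+\tfrac12(u-a^2)B^2-EB,\qquad g(u)=\tfrac12u^2-Pu+H .
\]
As observed by Germain \cite{Ge}, this is a gradient system. Indeed, $S=c_v\log T+\log u+G/T$ satisfies
\begin{equation}\label{gradient}
(S_u,S_T,S_B,S_w)=T^{-1}\big(\nu u',\ \kappa T'/T,\ B',\ \mu w'\big).
\end{equation}

\subsection{Parallel layers}
Here $w=B=E=0$, and $T'>0$ means $T>(\gamma-1)g(u)$. Hence
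\begin{equation}\label{quadr}
-\nu uu'<Pu-u^2-(\gamma-1)g(u)=\tfrac{\gamma+1}2(u_--u)(u-1),
\end{equation}
because the quadratic in the middle vanishes at both end states. Comparing the linear coefficients, we find $(\gamma+1)(u_-+1)=2\gamma P>2\gamma u_-$. Therefore
\[
u_-<\frac{\gamma+1}{\gamma-1},\qquad\text{or equivalently}\qquad\frac{\gamma+1}2<\frac{u_-}{u_--1}.
\]
The function $R\mapsto R(R-u)/(R-1)=R\big(1-\frac{u-1}{R-1}\big)$ is increasing for $R\ge u$. If $u_-\le4$, then \eqref{quadr} yields $-\nu uu'\le\frac43(4-u)(u-1)$. Together with \eqref{bulk} this proves (i).

\subsection{Fast oblique layers}
Changing the sign of $(w,B)$ if necessary, we assume $B_+>0$, so that $E=(1-a^2)B_+>0$.

\medskip\noindent\textbf{Step 1:} \emph{$u>1$.} By \eqref{gradient}, $S<S_+$ along the layer. On the hyperplane $u=1$, the function $G$ is strictly convex in $(w,B)$, with minimum $c_vT_+$ at $(w_+,B_+)$. So on this hyperplane $S\ge c_v(\log T+T_+/T)\ge S_+$, and the layer does not meet it. Since $u_->1$, the claim follows.

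\medskip\noindent\textbf{Step 2:} \emph{Monotonicity.} At the right end state, the Hessian of $S$ is positive definite in $(T,B,w)$. The Schur complement of this block is
\[
T_+^{-1}\Big(1-\gamma T_+-\frac{B_+^2}{1-a^2}\Big)<0 .
\]
Hence the Jacobian of \eqref{ode} there has one negative and three positive eigenvalues, and the layer is tangent to the stable eigenvector.

The vector $\xi=(-u',T',B',w')$ solves a linear system $\xi'=J(x)\xi$. The only off-diagonal entries of $J$ that can be nonzero are
\begin{gather*}
J_{12}=-\frac1{\nu u},\quad J_{13}=-\frac B\nu,\quad J_{31}=-B,\quad J_{34}=-a,\quad J_{43}=-\frac a\mu,\\
J_{21}=-\frac{T/u-\nu u'}\kappa,\quad J_{23}=-\frac{B'}\kappa,\quad J_{24}=-\frac{\mu w'}\kappa .
\end{gather*}
The matrix $J(+\infty)$ is irreducible with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, the components of its stable eigenvector have a common strict sign. In view of Step 1, all components of $\xi$ are positive near $+\infty$.

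Let $(x_0,\infty)$ be the largest interval on which this remains true. There \eqref{ode} gives
\begin{equation}\label{Bpos}
w>aB,\qquad (u-a^2)B>E>0 .
\end{equation}
So the off-diagonal entries of $J$ are nonpositive, and $\xi_i'\le J_{ii}\xi_i$. If $x_0$ were finite, backward integration would give $\xi_i(x_0)>0$ for every $i$, a contradiction. Thus $u'<0<T',B',w'$ on $\R$.

\medskip\noindent\textbf{Step 3:} \emph{The slope.} The total pressure $\Pi=T/u+B^2/2$ is increasing. With $\Delta=u_--u$, we have
\[
-\nu u'=\Delta-(\Pi-\Pi_-),\qquad g(u)=g(u_-)+\Pi_-\Delta+\tfrac12\Delta^2,
\]
and $g(u_-)=c_vT_-+\frac12(u_--a^2)B_-^2>0$. Put $n=\max\{c_v,1\}$. From $T'>0$ and \eqref{Bpos} we get
\[
nu\Pi\ge c_vT+\tfrac12(u-a^2)B^2>g(u)>\Pi_-\Delta+\tfrac12\Delta^2 .
\]
If $\Delta\le nu$, then $-\nu u'\le\Delta\le nu$. If $\Delta>nu$, then $\Pi-\Pi_->\Delta^2/(2nu)$, and so $-\nu u'\le nu/2$. Since $n\le8/3$ for $\gamma\ge11/8$, assertion (ii) follows from \eqref{bulk}. \hfill$\square$

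\section{Linear and nonlinear stability}\label{sec:stab}

\subsection{Reformulation of the problem}
From now on we write
\[
u=\bar u(x),\qquad\rho=1/u,\qquad\sigma=-u',\qquad\Gamma=\mu\sigma .
\]
For a function $f(u)$ we thus have $f_x=-\sigma f_u$. Let $W,A$ be anti-derivatives of $\rho w$ and $B$. Then \eqref{alfven} is the $x$-derivative of
\begin{align}
W_t+w-aB&=\mu w_x,&w&=uW_x,\label{W}\\
A_t+uB-aw&=B_x,&B&=A_x.\label{A}
\end{align}
This system is uniformly parabolic, with smooth coefficients whose derivatives are bounded. For data in $H^1$, its solution is continuous in $H^1$ and belongs to every $H^k$ for $t>0$. This justifies the calculations below.

\begin{proposition}\label{prop:key}
Let $u\ge1$ be smooth and nonincreasing, and let $u$ and all its derivatives be bounded. Assume one of the following:
\begin{itemize}
\item[(H1)] $\Gamma\le\theta(4u-2a^2)$ for some constant $\theta\in(0,1)$;
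\item[(H2)] $a\ge\sqrt2$, $u\le4$ and $\Gamma\le(4-u)(1-\rho)$.
\end{itemize}
Then there is a quadratic functional $\mathcal E$, equivalent to $\|(W,A)\|_1^2$, such that every real solution of \eqref{W}--\eqref{A} satisfies
\begin{equation}\label{lyap}
\ddt\mathcal E+c\|(w,B)\|_1^2\le0 .
\end{equation}
\end{proposition}

\subsection{Some preliminaries}
This subsection constructs the weights for case (H2), which is assumed throughout it. Note that (H2) implies
\begin{equation}\label{Gamma}
\Gamma\le\min\big\{3(1-\rho),\ 1,\ \tfrac34(4-u)\big\}.
\end{equation}
For $1\le u\le4$ we define the increasing function $r=r(u)>0$ and the function $q=q(u)$ by
\begin{equation}\label{rq}
u=\sqrt r+\frac{r^2}3,\qquad q=\frac ur-r=\frac1{\sqrt r}-\frac{2r}3 .
\end{equation}
We also put $u_*=2\cdot3^{1/3}\in(2.88,2.89)$. Decimals denote exact rational numbers.

\begin{lemma}\label{lem:weight}
We have $q_u=-1/r$ and $(uq)_u=-r$. In particular $q$ is convex and decreasing. Moreover, $q(4)<-1.156$, $q\ge\frac53-u$, and
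\begin{equation}\label{table}
\begin{array}{l|lll}
1\le u\le\frac43& r>0.7,&\rho q^2<0.531,& r^2(2u-r^2)>0.7399\,u^2,\\[1mm]
\frac43\le u\le u_*& r\ge1,&\rho q^2\le\frac16,& r^2(2u-r^2)>0.7399\,u^2,\\[1mm]
u_*\le u\le4& r>2,&\rho q^2<\frac{49}{144},& r^2(2u-r^2)>6 .
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{rq} in $r$ gives $q_u=-1/r$, and then $(uq)_u=q-u/r=-r$. Substitution in \eqref{rq} shows that
\[
r(1)>0.7,\qquad r(\tfrac43)=1,\qquad r(u_*)=3^{2/3},\qquad 2.66<r(4)<\tfrac83 .
\]
The first of these amounts to $6.3<2.51^2$. It follows that $q(4)<4/2.66-2.66<-1.156$. The line $\frac53-u$ is the tangent to $q$ at $u=\frac43$.

The function $\zeta=r^2/u=3r^{3/2}/(3+r^{3/2})$ is increasing. On the three intervals in \eqref{table} it lies in $(0.49,\frac34]$, $[\frac34,\frac32]$ and $[\frac32,\frac{16}9)$, respectively. Since
\[
\rho q^2=\frac{(1-\zeta)^2}\zeta,\qquad r^2(2u-r^2)=u^2\zeta(2-\zeta),
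\]
we obtain all entries of \eqref{table} except the last. For that one, note that $r^2(2u-r^2)=2r^{5/2}-r^4/3$ first increases and then decreases in $r$. It exceeds $6$ both at $r=3^{2/3}$ and at $r=\frac83$.
\end{proof}

The remaining weights are
\begin{equation}\label{weights}
\begin{gathered}
\delta=\frac14-\frac\mu2,\qquad K=\frac{1+\mu^2}3,\qquad k(u)=K-\frac\rho{2a}+\frac{\delta(\mu+\rho)}{a^2},\\
\psi(u)=0.27+0.9\rho-\frac u3-\frac{(u-2.8)_+}{12}.
\end{gathered}
\end{equation}
We set
\begin{equation}\label{c12}
\begin{gathered}
c_1=-\psi_u-\tfrac13=0.9\rho^2+\tfrac1{12}\mathbf 1_{\{u>2.8\}},\\
c_2=a^2k_u=\big(\tfrac a2-\delta\big)\rho^2>0.457\rho^2,\qquad
\vartheta=\frac{c_2}{c_1+c_2}\in(0,1).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:forms}
The quadratic forms
\begin{align*}
Q_0(w,B,j)&=\tfrac\rho4w^2+\tfrac34B^2+\tfrac13j^2+\rho qwB+\tfrac\rho2wj+\psi Bj,\\
Q_1(w,B)&=\Big(1-\frac\rho2-\frac\Gamma{2r(r+a)}\Big)w^2+qwB+\Big(\frac12-\frac\Gamma6\Big)B^2,\\
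Q_2(W,B,z)&=(2u-r^2)W^2+\frac2rW\big((1-\vartheta)B+\vartheta z\big)+c_1B^2+c_2z^2
\end{align*}
satisfy $Q_0\ge c(w^2+B^2+j^2)$, $Q_1\ge0$ and $Q_2\ge0$. Furthermore,
\begin{equation}\label{kK}
k\ge k-\tfrac12\Gamma k_u\ge0.03,\qquad K(u-q^2)-\frac{\delta^2}{a^2}\ge0.03 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{The form $Q_0$.} With $h=\psi-\rho q$ we have
\[
Q_0=\tfrac\rho4(w+2qB+j)^2+\big(\tfrac34-\rho q^2\big)B^2+hBj+\big(\tfrac13-\tfrac\rho4\big)j^2 .
\]
The coefficients are continuous on $[1,4]$, so it suffices to prove
\[
h^2<N:=4\big(\tfrac34-\rho q^2\big)\big(\tfrac13-\tfrac\rho4\big).
\]
By \eqref{table}, $N>0.073>0.27^2$. From $q\ge\frac53-u$ we get
\[
h\le1.27-\frac{23}{30u}-\frac u3\le1.27-2\sqrt{\frac{23}{90}}<0.26 .
\]
For a lower bound, regard $h$ as a function of $\rho\in[\frac14,1]$. It is concave, because $\psi(1/\rho)$ is concave and $\rho\,q(1/\rho)$ is convex. At $\rho=1$ we have $h>0.83-0.73>0$. At $\rho=\frac14$ we have $h>-0.9384+0.289>-0.65$. Hence
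\[
h>-\tfrac{13}{15}(1-\rho).
\]
If $\rho\ge\frac34$, this gives $|h|<0.26$, as required. If $\rho\le\frac34$, only $h<0$ remains to be considered. In this range $\rho q^2\le\frac{49}{144}$, and $1-\rho\le\frac34$ implies $\frac13-\frac\rho4\ge\frac{13}{36}(1-\rho)$. Therefore
\[
h^2<\tfrac{169}{225}\cdot\tfrac34(1-\rho)<0.57(1-\rho)<\tfrac{59}{36}\cdot\tfrac{13}{36}(1-\rho)\le N .
\]

\medskip\noindent\textbf{Step 2:} \emph{The form $Q_1$.} Let $b_1,b_2$ be the coefficients of $w^2$ and $B^2$. We use \eqref{Gamma}, \eqref{table} and $a>1.41$.

If $u\le\frac43$, then $2r(r+a)>2.95$ and $1-\rho\le\frac14$. So
\[
b_1\ge\tfrac12-\big(\tfrac3{2.95}-\tfrac12\big)(1-\rho)>0.37,\qquad b_2\ge\tfrac38,\qquad
4b_1b_2>0.55>q(1)^2\ge q^2 .
\]
If $\frac43\le u\le u_*$, then
\[
b_1\ge\tfrac58-\tfrac1{4.82}>0.41,\qquad b_2\ge\tfrac13,\qquad 4b_1b_2>\tfrac12>\tfrac u6\ge q^2 .
\]
If $u\ge u_*$, then
\[
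b_1\ge1-\tfrac1{5.76}-\tfrac1{13.64}>\tfrac34,\qquad b_2\ge\tfrac u8,\qquad
4b_1b_2>\tfrac38u>\tfrac{49}{144}u>q^2 .
\]

\medskip\noindent\textbf{Step 3:} \emph{The form $Q_2$.} By convexity,
\[
c_1B^2+c_2z^2\ge(c_1+c_2)\big((1-\vartheta)B+\vartheta z\big)^2 .
\]
So we need only $r^2(2u-r^2)(c_1+c_2)\ge1$. For $u\le u_*$ the left side exceeds $0.7399\cdot1.357>1$. For $u\ge u_*$ it exceeds $6\big(\frac{1.357}{16}+\frac1{12}\big)>1$.

\medskip\noindent\textbf{Step 4:} \emph{Proof of \eqref{kK}.} We have $k_u>0$ and
\[
k-\tfrac12\Gamma k_u=K+\frac{\delta\mu}{a^2}-\Big(\frac{2a-1}{4a^2}+\frac\mu{2a^2}\Big)\big(\rho+\tfrac12\Gamma\rho^2\big).
\]
Here $\frac{2a-1}{4a^2}<0.23$ for $a\ge\sqrt2$, and $\rho+\frac12\Gamma\rho^2\le\rho+\frac32\rho(1-\rho)\le\frac{25}{24}$. Consequently
\[
k-\tfrac12\Gamma k_u\ge\frac{1+\mu^2}3-0.24-\frac1{a^2}\Big(\frac{13\mu}{48}+\frac{\mu^2}2\Big)
\ge0.09-0.14\mu+\frac{\mu^2}{12}\ge0.03 .
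\]
Finally, $u-q^2>0.469$ by \eqref{table}, and $\delta^2/a^2\le(1+\mu^2)/8$. Since $0.469/3-1/8>0.03$, the proof is complete.
\end{proof}

\subsection{Energy estimates}
We first record the identities that will be combined. Put $y=w-\mu w_x$.

\begin{lemma}\label{lem:identities}
Let $q(u)$ and $k(u)$ be any smooth functions. Then
\begin{gather}
\frac12\ddt\int(uW^2+2qWA+A^2)+\int\Big(\mu w^2+(\mu+\rho)qwB+B^2+\frac\sigma2M_q\Big)=0,\label{I1}\\
\ddt\int WB+\int\big(a\rho w^2-aB^2+(\mu+\rho)wB_x\big)=0,\label{I2}\\
\frac12\ddt\int k\rho w^2+\int\Big(\mu\big(k-\tfrac12\Gamma k_u\big)w_x^2-akwB_x+\frac\sigma2k_uy^2\Big)=0,\label{I3}\\
\frac12\ddt\int B^2+\int\Big(B_x^2+awB_x-\frac\sigma2B^2\Big)=0,\label{I4}
\end{gather}
where
\begin{equation}\label{Mq}
\begin{aligned}
M_q={}&\big(2u-a(uq)_u\big)W^2+2\big((uq)_u-a\big)WA+(1-aq_u)A^2\\
&-2\mu w(W+q_uA)-2q_uWB .
\end{aligned}
\end{equation}
\end{lemma}

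\begin{proof}
Multiply \eqref{W} by $uW+qA$ and \eqref{A} by $A+qW$, and add. The terms with one $x$-derivative of $(W,A)$ sum to
\[
(u^2-auq)WW_x+(uq-au)(WA)_x+(u-aq)AA_x .
\]
After integration by parts they give $\sigma/2$ times the first line of \eqref{Mq}. The diffusion terms contribute the integral of
\[
\mu w(uW+qA)_x+B(A+qW)_x=\mu w^2+(\mu+\rho)qwB+B^2-\sigma\big(\mu w(W+q_uA)+q_uWB\big).
\]
This proves \eqref{I1}. Next,
\[
\ddt\int WB=\int(W_tB-W_xA_t)=\int\big((aB-w+\mu w_x)B-\rho w(aw-uB+B_x)\big),
\]
which is \eqref{I2}. For \eqref{I3}, we multiply the first equation of \eqref{alfven} by $kw$, integrate by parts, and use $w^2-2\mu ww_x=y^2-\mu^2w_x^2$. For \eqref{I4}, we multiply the second equation by $B$.
\end{proof}

\begin{lemma}\label{lem:weak}
Under \textup{(H1)},
\[
\frac12\ddt\int(uW^2+A^2)+\int\big((1-\theta)\mu w^2+B^2\big)\le0 .
\]
\end{lemma}

\begin{proof}
Take $q=0$ in \eqref{I1}. Then $M_0=(A-aW)^2+(2u-a^2)W^2-2\mu wW$, and (H1) gives
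\[
\theta\mu w^2+\frac\sigma2M_0\ge\mu\Big(\theta w^2-\sigma wW+\frac{\sigma^2}{4\theta}W^2\Big)\ge0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strong}
Assume \textup{(H2)}, and use the weights \eqref{rq}, \eqref{weights}, \eqref{c12}. Then
\[
\mathcal E=\frac12\int\Big(uW^2+2qWA+A^2+\frac{\vartheta\sigma}{ar}W^2+\frac{2\delta}aWB+k\rho w^2+KB^2\Big)
\]
is equivalent to $\|(W,A)\|_1^2$ and satisfies \eqref{lyap}.
\end{lemma}

\begin{proof}
The integrand has bounded coefficients and is at least
\[
(A+qW)^2+\Big((u-q^2)W^2+\frac{2\delta}aWB+KB^2\Big)+k\rho w^2 .
\]
So the equivalence follows from \eqref{kK}.

Put $Y=A-rW$. By Lemma \ref{lem:weight}, the expression \eqref{Mq} becomes
\[
M_q=\Big(1+\frac ar\Big)Y^2+\frac{2\mu}rwY+(2u-r^2)W^2+\frac2rWB .
\]
The field now occurs only in front of a square. Minimizing over $Y$, we obtain
\begin{equation}\label{Mlower}
\frac\sigma2M_q\ge-\frac{\mu\Gamma}{2r(r+a)}w^2+\frac\sigma2\Big((2u-r^2)W^2+\frac2rWB\Big).
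\end{equation}

Two more identities deal with the product $WB$. Equation \eqref{W} reads $W_t=aB-y$. Multiplying it by $\vartheta\sigma W/(ar)$ gives
\begin{equation}\label{I5}
\frac12\ddt\int\frac{\vartheta\sigma}{ar}W^2+\int\frac{\vartheta\sigma}rW\Big(\frac ya-B\Big)=0 .
\end{equation}
No derivative of $\vartheta$ is involved here. Since $\psi$ is Lipschitz, we also have
\begin{equation}\label{I6}
\int\Big(\psi BB_x-\frac\sigma2\psi_uB^2\Big)=0 .
\end{equation}

Now form the sum
\[
\eqref{I1}+\frac\delta a\,\eqref{I2}+\eqref{I3}+K\,\eqref{I4}+\eqref{I5}+\eqref{I6}.
\]
Its time derivatives add up to $\ddt\mathcal E$. By the definition of $k$, the coefficient of $wB_x$ is
\[
\frac\delta a(\mu+\rho)-ak+aK=\frac\rho2 .
\]
The terms in $w^2$ and $B^2$ that do not contain $\sigma$ are
\[
(\mu+\delta\rho)w^2+(1-\delta)B^2=\tfrac\rho4w^2+\tfrac34B^2+\mu\Big(\big(1-\tfrac\rho2\big)w^2+\tfrac12B^2\Big).
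\]
We split $-\frac\sigma2KB^2=-\frac\sigma6B^2-\frac{\mu\Gamma}6B^2$, and write $k_uy^2=c_2(y/a)^2$. Using \eqref{Mlower}, we arrive at
\[
\begin{aligned}
\ddt\mathcal E&+\int\Big(Q_0(w,B,B_x)+\mu Q_1(w,B)+\frac\sigma2Q_2(W,B,y/a)\Big)\\
&+\int\Big(\mu\big(k-\tfrac12\Gamma k_u\big)w_x^2+\frac{\mu^2}3B_x^2\Big)\le0 .
\end{aligned}
\]
Lemma \ref{lem:forms} now gives \eqref{lyap}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Case (H2) is Lemma \ref{lem:strong}. In case (H1), we add \eqref{I3} with $k=1$ to \eqref{I4} and get
\[
\frac12\ddt\int(\rho w^2+B^2)+\int(\mu w_x^2+B_x^2)=\frac12\int\sigma B^2 .
\]
Adding a small multiple of this identity to the estimate of Lemma \ref{lem:weak} proves \eqref{lyap}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}
We check the hypotheses of Proposition \ref{prop:key} by means of Theorem \ref{thm:profile}. A parallel layer with $a^2\ge2$ satisfies (H2). A parallel layer with $a^2\le2$ satisfies (H1), because
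\[
\Gamma\le3(u-1)\le\tfrac34(4u-2a^2).
\]
A fast oblique layer has $\Gamma\le2u\le(4u-2a^2)/(2-a^2)$ with $a^2<1$, which is again (H1).

Integrating \eqref{lyap} gives the first part of \eqref{linear}. The usual parabolic estimate yields $\|(w,B)(t)\|_1\le C\|(w,B)(\tau)\|_1$ for $t-1\le\tau\le t$. Squaring and integrating in $\tau$, we obtain the second part.

Suppose that $L(w,B)=\lambda(w,B)$ with $\re\lambda\ge0$ and $\lambda\ne0$. The functions
\[
W=\lambda^{-1}(\mu w'-w+aB),\qquad A=\lambda^{-1}(B'-uB+aw)
\]
lie in $H^1$ and satisfy $W'=\rho w$, $A'=B$. So \eqref{linear} applies to the real and imaginary parts of $\exp(\lambda t)(w,B)$, and it forces $(w,B)=0$.

It remains to exclude other spectrum. For the constant-coefficient operators at $\pm\infty$, a Fourier mode of frequency $\omega\in\R$ satisfies
\[
(\re\lambda)\big(\rho_\pm|w|^2+|B|^2\big)+\omega^2\big(\mu|w|^2+|B|^2\big)=0,
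\]
and $\lambda=0$ if $\omega=0$. Hence $L-\lambda$ is Fredholm on the connected set $\{\re\lambda\ge0\}\setminus\{0\}$. Its index is zero, since it is invertible for large $\lambda>0$. Being injective, it is invertible on the whole set. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:nonlinear}}
In the conserved variables $(\rho,\rho u,e;\rho w,B)$, the linearized operator and the flux Jacobians are block diagonal along a parallel layer. So is the linearized profile equation. One block is that of gas dynamics, and (D1)--(D3) hold if and only if they hold for each block. For the Alfv\'en block, (D1) is part of Theorem \ref{thm:main}. We now check (D2) and (D3) for this block; see \cite{BHZ} for the corresponding discussion in the isentropic case.

The linearized profile equation is
\begin{equation}\label{var}
\mu w'=w-aB,\qquad B'=uB-aw,\qquad a>0 .
\end{equation}
The set $\{wB<0\}$ is forward invariant for \eqref{var}, and the set $\{wB>0\}$ is backward invariant. For frozen $u$, the coefficient matrix has two distinct real eigenvalues. The larger is positive, and its eigenvector has $wB<0$. The smaller has the sign of $u-a^2$, and its eigenvector has $wB>0$. The Alfv\'en speeds are $u\pm a\sqrt u$, with eigenvectors $w=\mp\sqrt u\,B$.

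Let $X_\pm$ be the space of solutions of \eqref{var} that decay at $\pm\infty$. Transversality means that $X_-+X_+$ has dimension two.

\emph{Fast case, $a^2<1$.} Here $\dim X_-=2$ and $X_+=\{0\}$. Both Alfv\'en modes are outgoing on the right, and they form a basis.

\emph{Intermediate case, $1<a^2<u_-$.} Here $\dim X_-=2$, and $X_+$ is spanned by a solution with $w,B>0$ on $\R$. This solution supplies a second parameter of the family $\bar U^\alpha$, and both components of its mass $(\int\rho w,\int B)$ are positive. The only outgoing Alfv\'en mode has speed $1+a$ and components of opposite signs. So these two vectors form a basis.

\emph{Slow case, $a^2>u_-$.} Both spaces are lines. Nonzero solutions have $wB<0$ in $X_-$ and $wB>0$ in $X_+$, so the lines are distinct. The outgoing modes are $w=\sqrt{u_-}\,B$ on the left and $w=-B$ on the right, and they form a basis.

This proves the equivalence and gives the value of $\ell$.

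Finally we use the theorem of Raoofi and Zumbrun \cite{RZ}. It concerns smooth symmetrizable hyperbolic--parabolic conservation laws with the standard block structure and Kawashima's coupling condition, a class that includes \eqref{mhd} (see \cite[Remark 1.1]{RZ}). Assume that the speeds of the hyperbolic part are nonzero, of one sign and of constant multiplicity along the layer, and that the flux Jacobians at $U_\pm$ have real, distinct, nonzero eigenvalues. Assume also that the nearby layers form a smooth family and that the Evans condition holds. The theorem then gives global existence and \eqref{rates} for small $\varepsilon$.

In our case the hyperbolic part is the continuity equation, whose speed is $u>0$. The eigenvalues at the end states are
\[
u,\qquad u\pm\sqrt{\gamma T},\qquad u\pm a\sqrt u .
\]
The gas shock is noncharacteristic, so they are distinct and nonzero when $a^2\notin\{0,1,u_-,\gamma p_-,\gamma p_+\}$. The remaining hypotheses follow from (D1)--(D3). \hfill$\square$

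\end{document}
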